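\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\PP{\mathbf{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{The sum of deviations of a holomorphic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a holomorphic curve in $\PP^n$ of finite lower order
$\lambda\geq 1$, the sum of Petrenko's deviations from fixed or slowly
moving hypersurfaces in general position is at most $2n\pi\lambda$.
For $1/2\leq\lambda\leq 1$ it is at most
$2n\pi\lambda\sin(\pi\lambda/2)$. These bounds are attained when
$\lambda\leq1$ or $2\lambda$ is an integer, and they have a counterpart
for infinite order. The case $n=1$ is the defect relation in the uniform
metric for small functions. For $n\geq2$, the factor $2n$ cannot be
replaced by Cartan's $n+1$, even for hyperplanes and linearly
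non-degenerate curves.
\end{abstract}

Let $f:\C\to\PP^n$ be a non-constant holomorphic curve, given by a vector
$f=(f_0,\ldots,f_n)$ of entire functions without common zeros.
With the Euclidean norm, we put
$$T(r)=\frac1{2\pi}\int_{-\pi}^{\pi}\log\|f(re^{i\theta})\|\,d\theta
-\log\|f(0)\|,\qquad A(r)=rT'(r).$$
The order and the lower order of $f$ are those of $T$.

By a {\em target} we mean a homogeneous polynomial
$Q(z,X)=\sum a_I(z)X^I$ in $X=(X_0,\ldots,X_n)$, of degree $d\geq1$,
with the following properties. The $a_I$ are entire functions without
common zeros, the characteristic $T_Q$ of the curve $(a_I)$ is
$o(T(r))$, and $Q(z,f(z))\not\equiv0$. Every fixed hypersurface that
does not contain $f(\C)$ is a target. Targets are in {\em general
position} if for any $n+1$ of them there is a $z$ for which they have no
common zero in $\PP^n$. If $\|Q\|$ is the norm of the vector $(a_I)$, then
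$$v_Q(z)=\frac1d\log\frac{\|Q(z)\|\,\|f(z)\|^d}{|Q(z,f(z))|}\geq0.$$
Let $m(r,Q)$ be the mean value and $L(r,Q)$ the maximum of $v_Q$ on the
circle $|z|=r$. Our subject is the {\em deviations}
$$\beta(Q)=\liminf_{r\to\infty}\frac{L(r,Q)}{T(r)},\qquad
b(Q)=\liminf_{r\to\infty}\frac{L(r,Q)}{A(r)}.$$
The first was introduced by Petrenko \cite{P1}. The second, which is also
suitable for infinite order, is due to Bergweiler and Bock \cite{BB}.

The behavior of the mean values is well understood. Cartan \cite{C}
proved that for a linearly non-degenerate curve and fixed hyperplanes in
general position
\begin{equation}\label{cartan}
\sum_{j=1}^q m(r,Q_j)\leq(n+1+o(1))T(r)
\end{equation}
as $r\to\infty$ outside a set of finite length. For arbitrary curves and
fixed hypersurfaces in general position, Eremenko and Sodin \cite{ES}
showed that the sum of the deficiencies $\liminf m(r,Q_j)/T(r)$ is at
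most $2n$.

For $n=1$ and constant targets there is a parallel theory of deviations.
If the lower order is $\lambda\geq1/2$, then $\beta\leq\pi\lambda$
\cite{P1}. Marchenko and Shcherba \cite{MS} solved Petrenko's problem on
the sum of deviations by proving that $\sum\beta\leq2\pi\lambda$.
Eremenko \cite{E1,E2} obtained the relation $\sum b\leq2\pi$ and
refinements for small orders. In this special case we claim nothing new.

Less is known beyond it. For $n\geq2$, Petrenko \cite{P2} proved under
the assumptions of Cartan's theorem that
$$\sum\beta(Q_j)\leq K(1+\lambda)\,((n+1)!)^3,$$
where $K$ is an absolute constant. Krutin' \cite{Kr} showed that
$\sum\beta^\alpha$ converges for $\alpha>1/2$. For $n=1$, deviations from
rational functions and from small functions were studied by Kaluzhynova
and Marchenko \cite{KM} and by Ciechanowicz and Marchenko \cite{CM}.
As far as we know, the existing estimates for such targets either assume
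that the function has few poles, or contain a constant that depends on
the family of targets.

Here we obtain the defect relation in the uniform metric for all $n$ and
all targets, with the exact constant. Let
$$c(\lambda)=\sin(\pi\lambda/2)\quad\mbox{for}\quad0\leq\lambda\leq1,
\qquad c(\lambda)=1\quad\mbox{for}\quad1\leq\lambda\leq\infty.$$

\noindent
{\bf Theorem 1.} {\em Let $\lambda\in[1/2,\infty]$ be the lower order of
$f$, its order, or any number between them. Then for any targets
$Q_1,\ldots,Q_q$ in general position
\begin{equation}\label{main}
\sum_{j=1}^q b(Q_j)\leq2n\pi c(\lambda)\quad\mbox{and}\quad
\sum_{j=1}^q\beta(Q_j)\leq2n\pi\lambda c(\lambda).
\end{equation}
For every $n$ and every $\lambda\in[1/2,1]\cup\{3/2,2,5/2,\ldots\}$,
equality holds in both relations for some linearly non-degenerate curve
of order $\lambda$ and some fixed quadrics.}
\vspace{.1in}

In view of (\ref{cartan}), one might expect $n+1$ in place of $2n$ under
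the assumptions of Cartan's theorem. The constant does decrease, but
not to $n+1$.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $f$ be linearly non-degenerate, of lower order
$\lambda\in[1/2,\infty)$, and let $Q_j$ be fixed hyperplanes in general
position. Then
\begin{equation}\label{nondeg}
\sum_{j=1}^q\beta(Q_j)\leq\pi\lambda\sqrt{(n+1)(3n-1)}.
\end{equation}
For $\lambda=1$ there are examples in which the sum is at least
$2\sqrt3\,\pi$ if $n=2$, and at least $\sqrt2\,n\pi$ if $n\geq3$.
So the bound $(n+1)\pi\lambda$ fails for every $n\geq2$.}
\vspace{.1in}

We do not know the best constant in (\ref{nondeg}), nor the exact bounds
in (\ref{main}) when $\lambda>1$ and $2\lambda$ is not an integer.

For a meromorphic function $f$, a {\em small function} is either
$\infty$ or a meromorphic function $a$ with $T(r,a)=o(T(r,f))$.
Distinct small functions are targets of degree one in general position,
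and $e^{-v_a}$ is the chordal distance between $f$ and $a$. Thus
$v_a\geq\log^+(1/|f-a|)$ and $v_\infty\geq\log^+|f|$, so the following
statement also holds for the deviations defined with these functions.
\vspace{.1in}

\noindent
{\bf Corollary.} {\em Let $f$ be a meromorphic function of finite lower
order $\lambda$. If $\lambda\geq1/2$, or if at least two small functions
have positive deviations, then
$$\sum_a\beta(a)\leq2\pi\lambda c(\lambda),$$
where the sum is over all small functions. For every meromorphic function
of order at least $1/2$, finite or not, $\sum_a b(a)\leq2\pi$.}
\vspace{.1in}

We use the potential-theoretic method of \cite{ES}, which was applied to
deviations in \cite{E1}, together with Baernstein's star function
\cite{B}. Averaging the star function to get an ordinary differential
inequality is a standard device in this subject, see \cite{MS,M}.
The way mean values enter the proof of (\ref{nondeg}) goes back to Shea's
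estimate of a deviation by the Valiron deficiency; compare \cite{M}.
\vspace{.1in}

{\em Proof.} We prove the upper estimates first and give the examples at
the end. Until further notice, $\lambda\in(0,\infty]$ is any number
between the lower order and the order. For non-negative functions
$v_1,\ldots,v_q$, we denote by $v_*$ the $(n+1)$-st largest of them at
each point, with $v_*=0$ if $q\leq n$.

We begin by showing that for $v_j=v_{Q_j}$
\begin{equation}\label{gp}
\int_{-\pi}^{\pi}v_*(re^{i\theta})\,d\theta=o(T(r)).
\end{equation}
Let $J$ be a set of $n+1$ indices, and $d_j=\deg Q_j$. Consider the map
$(P_j)\mapsto\sum_{j\in J}P_jQ_j(z,\cdot)$, where $P_j$ are forms of
degree $N-d_j$. By the Nullstellensatz, for some $z$ and large $N$ it is
onto the space of forms of degree $N$. So its matrix has a maximal minor
$W(z)\not\equiv0$. If $s_j$ columns of this minor come from $Q_j$, then
$\widehat W=W/\prod\|Q_j\|^{s_j}$ has modulus at most $1$.
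By Cramer's rule, each $\widehat WX_i^N$ is a combination of the
$Q_j/\|Q_j\|$ with forms $P_j$ whose coefficients are bounded.
Substituting $X=f/\|f\|$, we get
$$\min_{j\in J}v_j\leq\log(1/|\widehat W|)+O(1).$$
Since $W$ is entire, the mean value of the right side is at most
$\sum s_jT_{Q_j}(r)+O(1)$. Summation over $J$ gives (\ref{gp}).

Next we rescale. There are sequences $r_k\to\infty$ and $\lambda_k>0$
such that the functions $T_k(x)=T(r_ke^{x/\lambda_k})/T(r_k)$ satisfy
\begin{equation}\label{peak}
\limsup_{k\to\infty}T_k(x)\leq e^x,\quad x\in\R.
\end{equation}
For $\lambda<\infty$ we take $\lambda_k=\lambda$, and (\ref{peak}) is the
theorem on the existence of P\'olya peaks \cite{DS}. For $\lambda=\infty$
such sequences were used in \cite{BB}, and they can be found as follows.
Fix $k\geq2$, and let $F(R)$ be the maximum of $T(e^t)(R-t)^k$ over
$0\leq t\leq R$, attained at $t(R)$. If $R-t(R)\geq1$ for all large $R$,
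then $F(R)\leq2^kF(R-1/2)$. As $T(e^{R-1})\leq F(R)$, the order would be
finite. So there is $R>k$ with $R-t(R)<1$. Taking $r_k=e^{t(R)}$ and
$\lambda_k=k/(R-t(R))$, we obtain $T_k(x)\leq(1-x/k)^{-k}$ for $|x|<k$.

The $T_k$ are convex and non-negative. After passing to a subsequence,
they converge locally uniformly to a convex function $\tau$ with
$0\leq\tau(x)\leq e^x$ and $\tau(0)=1$. Let $\nu$ be the measure $\tau''$.

We work on the cylinder $\C/2i\ell\Z$, where $\ell=\pi\lambda_k$, with
coordinate $\zeta=x+iy$. For a function $v$ on it, $\av v(x)$ is the mean
value and $M(x,v)$ the essential supremum with respect to $y$.
For a measure $\mu$, we write $\av\mu$ for its projection on the $x$-axis
divided by $2\ell$. Thus $\av{\Delta v}=\av v''$. Put
$$v_j^k(\zeta)=\frac{v_{Q_j}(r_ke^{\zeta/\lambda_k})}{T(r_k)},\qquad
\mu^k=\Delta_\zeta\,
\frac{\left(\log\|f\|+\sum_j\log\|Q_j\|\right)(r_ke^{\zeta/\lambda_k})}
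{T(r_k)}.$$
The $v^k_j$ are non-negative and $\delta$-subharmonic, that is, they are
differences of subharmonic functions. We have $\mu^k\geq0$,
\begin{equation}\label{prop}
\Delta v_j^k\leq\mu^k,\qquad\av{\mu^k}\to\nu,\qquad
\av{v_j^k}\leq\tau+o(1),\qquad\av{v_*^k}\to0.
\end{equation}
The measures converge weakly, and the last two relations hold locally
uniformly, by Jensen's formula and (\ref{gp}). Since
$|\Delta v_j^k|\leq2\mu^k-\Delta v_j^k$, the measures
$\av{|\Delta v_j^k|}$ are bounded on every finite interval, uniformly
in $k$.

Fix $\epsilon\in(0,1)$. There is a smooth function $w\geq0$ with compact
support on $\R$ such that
\begin{equation}\label{w}
\int w\tau\,dx=1,\qquad\int(|w'+w|+|w''-w|)\,\tau\,dx\leq\epsilon.
\end{equation}
Indeed, $w_0=e^{-x}/\cosh(\epsilon x/8)$ satisfies
$0<\int w_0\tau\,dx<\infty$ and
$|w_0'+w_0|+|w_0''-w_0|\leq\epsilon w_0/2$, so it suffices to cut $w_0$
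off far from the origin and normalize. By (\ref{w}),
$$\int w\,d\nu\leq1+\epsilon,\qquad
\lim_{k\to\infty}\int wT_k'\,dx\geq1-\epsilon.$$
Now $M(x,v_j^k)=L(r,Q_j)/T(r_k)$ and $\lambda_kT_k'(x)=A(r)/T(r_k)$,
where $r=r_ke^{x/\lambda_k}$. So the quantity
$$S=\liminf_{k\to\infty}\frac1\ell\sum_j\int w(x)M(x,v_j^k)\,dx$$
satisfies
\begin{equation}\label{S}
(1-\epsilon)\sum b(Q_j)\leq\pi S,\qquad
\sum\beta(Q_j)\leq\pi\lambda S\quad(\lambda<\infty).
\end{equation}
The problem is thus reduced to an estimate of $S$.
\vspace{.1in}

We need three local facts. In their statements, $B=\{|\zeta|<2\}$.
\vspace{.1in}

{\em Claim 1. Let $u^k\geq0$ be $\delta$-subharmonic in $B$, with
$|\Delta u^k|(B)$ bounded. Then some subsequence either tends to
$+\infty$ a.e., or converges a.e.\ and in $L^1_{\rm loc}$ to a
$\delta$-subharmonic function.}
\vspace{.1in}

Write $u^k=h^k-p^k_++p^k_-$, where $p^k_\pm\geq0$ are the Green
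potentials of $(\Delta u^k)^\pm$ and $h^k$ is harmonic. The potentials
form a precompact set in $L^1(B)$. Since $-h^k$ is a harmonic minorant of
$p^k_-$, we have $h^k\geq0$, and Harnack's theorem proves the claim.

The next fact is a form of the main lemma of Eremenko and Sodin
\cite{ES}. We include a short proof by blow-up, a method used by Tolsa
and Volberg \cite{TV} for triple points of harmonic measure.
\vspace{.1in}

{\em Claim 2. Let $v_1,\ldots,v_q\geq0$ be $\delta$-subharmonic in a
region, and suppose that at almost every point at most $n$ of them are
positive, $n\geq0$. If $\Delta v_j\leq\mu$ for all $j$, where
$\mu\geq0$, then $\sum(\Delta v_j)^+\leq2n\mu$.}
\vspace{.1in}

Let $\sigma=\sum|\Delta v_j|$ and $\Delta v_j=g_j\sigma$. As
$(\Delta v_j)^+\leq\mu$, it is enough to show that $\sigma$-a.e.\ at
most $2n$ of the $g_j$ differ from zero. For $\sigma$-almost every point
$a$, the point is a Lebesgue point of all $g_j$ with respect to $\sigma$,
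and there are radii $t_k\to0$ with
$$0<\sigma(B(a,2t_k))\leq8\sigma(B(a,t_k)).$$
Indeed, without such radii we would have $\sigma(B(a,t))=O(t^3)$, while
the density of $\sigma$ with respect to area is positive or infinite
$\sigma$-a.e.

Suppose that $g_j(a)\neq0$ for $1\leq j\leq2n+1$ at such a point.
Along a subsequence, the Laplacians of the functions
$v_j(a+t_k\zeta)/\sigma(B(a,t_k))$ converge in $B$ to $g_j(a)\sigma_0$,
with one and the same measure $\sigma_0\neq0$. By Claim~1, we may assume
that $p$ of these $2n+1$ functions tend to $+\infty$, and the others
converge to functions $u_j$. Then $p\leq n$, and a.e.\ at most $n-p$ of
the $u_j$ are positive. So at least $n+1$ of them vanish at almost every
point.

Call a set $J$ of $n+1$ of the remaining indices essential if the common
zero set of $u_j$, $j\in J$, has positive area. The functions
$u_j/g_j(a)$ differ by harmonic functions, so those with $j$ in an
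essential set coincide. Any two essential sets intersect, hence all of
them give the same function $u$. Their zero sets cover almost all of $B$,
so $u=0$ a.e. This contradicts $\Delta u=\sigma_0$ and proves Claim 2.

When $\lambda=\infty$, the circumference of the cylinder is unbounded,
and we need a version of Claim 2 that applies before passing to the
limit. Fix a smooth radial function $\chi\geq0$ with integral $1$,
supported in the unit disc.
\vspace{.1in}

{\em Claim 3. For every $\eta>0$ there is $C=C(\eta,q,n)$ with the
following property. If $v_1,\ldots,v_q\geq0$ are $\delta$-subharmonic in
$B$, $\Delta v_j\leq\mu$, $\mu\geq0$, and
$\sigma=\mu+\sum|\Delta v_j|$, then}
$$\sum_j\left(\int\chi\,\Delta v_j\right)^+\leq
2n\int\chi\,d\mu+\eta\,\sigma(B)+C\int_Bv_*\,dx\,dy.$$

Otherwise take counterexamples with $C=1,2,\ldots$, normalized by
$\sigma(B)=1$. The left sides are bounded, so $v_*\to0$ in $L^1(B)$.
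Along a subsequence, the measures $\mu$ converge to some $\mu_0$, some
$p\leq n$ of the functions tend to $+\infty$, and the others converge to
functions that satisfy the conditions of Claim 2 with $n-p$ and $\mu_0$.
The upper limit of the left sides is then at most
$(p+2(n-p))\int\chi\,d\mu_0\leq2n\int\chi\,d\mu_0$.
This is a contradiction.
\vspace{.1in}

Now we symmetrize. For a $\delta$-subharmonic function $v\geq0$ on the
cylinder, put
$$K(x,s)=\frac1{2\ell}\inf\left\{\int_Ev(x+iy)\,dy:\ |E|=2\ell-2s\right\},
\quad0\leq s\leq\ell.$$
This function is convex in $s$, and it decreases from $\av v(x)$ to $0$.
Its one-sided $s$-derivative is $-M(x,v)/\ell$ at $s=0$, and
$-\ell^{-1}\,\mathrm{ess\,inf}_y\,v(x+iy)$ at $s=\ell$. If $v=u_1-u_2$
with subharmonic $u_1,u_2$, then Baernstein's theorem
\cite[Theorem A$'$]{B} says, in our notation, that $\av{u_1}(x)-K(x,s)$
is subharmonic in the strip $0<s<\ell$ and continuous in its closure.
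Choosing $\Delta u_1=(\Delta v)^+$, we obtain
\begin{equation}\label{star}
\Delta K\leq\av{(\Delta v)^+}\otimes ds.
\end{equation}
Hence the convex function $\kappa(s)=\int w(x)K(x,s)\,dx$ satisfies
$$\kappa''+\kappa\leq
P(v):=\int w\,d\av{(\Delta v)^+}+\int|w''-w|\av v\,dx$$
in the sense of distributions. Let $0<\psi\leq\min\{\ell,\pi/2\}$.
Multiplying by $\sin(\psi-s)$ and integrating over $(0,\psi)$, we get
$$\kappa(\psi)-\kappa'(0)\sin\psi-\kappa(0)\cos\psi
\leq(1-\cos\psi)P(v).$$
As $\kappa(\psi)\geq0$, this gives
\begin{equation}\label{one}
\frac{\sin\psi}{\ell}\int wM(x,v)\,dx\leq
\cos\psi\int w\av v\,dx+(1-\cos\psi)P(v).
\end{equation}

We will apply (\ref{one}) to $v_j^k*\chi_h$, where
$\chi_h(\zeta)=h^{-2}\chi(\zeta/h)$ and $2h<\min\{1,\ell\}$.
This smoothing has little effect on the maxima. Indeed, $v*\chi_h-v$ is
the convolution of $\Delta v$ with a kernel that lies between $0$ and
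$(2\pi)^{-1}\log^+(h/|\zeta|)$. Therefore
$$|M(x,v)-M(x,v*\chi_h)|\leq
\frac\ell\pi\int\log^+\frac h{|x-\xi|}\,d\av{|\Delta v|}(\xi),$$
and for every $R>0$
\begin{equation}\label{smooth}
\frac1\ell\int_{-R}^R|M(x,v)-M(x,v*\chi_h)|\,dx
\leq h\,\av{|\Delta v|}([-R-1,R+1]).
\end{equation}
For $v=v_j^k$ the right side is $O(h)$, uniformly in $k$.

Claim 3, rescaled to the disc $B(\zeta,2h)$, bounds
$\sum_j(\Delta(v_j^k*\chi_h))^+(\zeta)$ by
$$2n(\mu^k*\chi_h)(\zeta)+\eta h^{-2}\sigma^k(B(\zeta,2h))
+Ch^{-4}\int_{B(\zeta,2h)}v_*^k,$$
where $\sigma^k=\mu^k+\sum|\Delta v_j^k|$. We average this in $y$ and
integrate against $w$. The second term contributes $O(\eta)$ uniformly
in $k$. The contribution of the third tends to $0$ as $k\to\infty$, by
(\ref{prop}). Since $\eta$ is arbitrary,
\begin{equation}\label{mass}
\limsup_{h\to0}\,\limsup_{k\to\infty}\,
\sum_j\int w\,d\av{(\Delta(v_j^k*\chi_h))^+}
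\leq2n\int w\,d\nu\leq2n(1+\epsilon).
\end{equation}

Let $\lambda\geq1/2$, so that $\ell\geq\pi/2$. Let $D$ be a number such
that $(\sum_j\av{v_j^k}-D\tau)^+\to0$ in $L^1_{\rm loc}$; one can always
take $D=q$. We add the inequalities (\ref{one}) for $v_j^k*\chi_h$, and
let first $k\to\infty$ and then $h\to0$. Using (\ref{prop}), (\ref{w}),
(\ref{smooth}) and (\ref{mass}), we arrive at
\begin{equation}\label{key}
S\sin\psi\leq D\cos\psi+(1-\cos\psi)\bigl(2n(1+\epsilon)+q\epsilon\bigr),
\quad0<\psi\leq\pi/2.
\end{equation}
With $\psi=\pi/2$ and $\epsilon\to0$, relations (\ref{key}) and (\ref{S})
prove (\ref{main}) for $1\leq\lambda\leq\infty$.

Under the assumptions of Theorem 2 we can take $D=n+1$. This follows from
(\ref{cartan}): on a finite interval of the $x$-axis, the length of the
exceptional set tends to $0$, and the $\av{v_j^k}$ are bounded.
Choosing $\cos\psi=(n-1)/(2n)$ in (\ref{key}), we get
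$S\leq\sqrt{4n^2-(n-1)^2}+O(\epsilon)$, which gives (\ref{nondeg}).
\vspace{.1in}

Now let $0<\lambda<1$. The cylinder does not depend on $k$, and
$\ell=\pi\lambda$. By (\ref{prop}) and Claim 1, we may pass to a
subsequence along which $\mu^k\to\mu$ and $v_j^k\to v_j$ in
$L^1_{\rm loc}$. The limits satisfy the conditions of Claim 2, with
$\av\mu=\nu$ and $\av{v_j}\leq\tau$. The convolutions with $\chi_h$
converge locally uniformly, so (\ref{smooth}) shows that
\begin{equation}\label{conv}
M(\cdot,v_j^k)\to M(\cdot,v_j)\quad\mbox{in}\quad L^1_{\rm loc}.
\end{equation}
Let $K_j$ be the function $K$ formed for $v_j$. By (\ref{star}) and
Claim 2,
$$(\Delta K_j)^+=\rho_j(x,s)\,d\nu(x)\,ds,\qquad
0\leq\rho_j\leq1,\qquad\sum_j\rho_j\leq2n.$$
The factor $c(\lambda)$ comes from an additional constraint, which
reflects the limited room on each circle:
\begin{equation}\label{room}
\sum_j\int_0^\ell\rho_j(x,s)\,ds\leq n\ell
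\quad\mbox{for $\nu$-almost all $x$.}
\end{equation}

To prove it, let $2\alpha_j(x)$ be the length of $\{y:v_j(x+iy)>0\}$.
Then $K_j(x,s)>0$ if and only if $s<\alpha_j(x)$. So $\alpha_j$ is lower
semicontinuous, and
$$\alpha_j^\pm(x):=\liminf_{t\to0+}\alpha_j(x\pm t)\geq\alpha_j(x).$$
We have $\sum\alpha_j\leq n\ell$ almost everywhere, hence
$\sum\alpha_j^\pm\leq n\ell$ everywhere. Thus (\ref{room}) will follow
from
\begin{equation}\label{half}
\int_0^\ell\rho_j(x,s)\,ds\leq\frac{\alpha_j^+(x)+\alpha_j^-(x)}2
\quad\mbox{for $\nu$-almost all $x$.}
\end{equation}

We drop the index $j$ and compute $\Delta K$ on the set
$Z=\{(x,s):\alpha(x)<s<\ell\}$. The non-negative measure $K_{ss}$ gives
no mass to $Z$, because $K(x,\cdot)=0$ on $(\alpha(x),\ell)$. From
$K_{ss}\geq0$, (\ref{star}) and the continuity of $K$, we get
$K(\cdot,s)''\leq\nu$ for every $s$. So $K_x(\cdot,s)$ has locally
bounded variation, uniformly in $s$. Since $K\geq0$, this derivative
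vanishes on the zero set of $K(\cdot,s)$, except at its jumps.
The non-atomic part of the derivative of a function of bounded variation
vanishes on each level set of that function
\cite[Propositions 3.73 and 3.92]{AFP}. Hence on the zero set of
$K(\cdot,s)$ the measure $K(\cdot,s)''$ consists only of atoms, of sizes
$d^+(x,s)+d^-(x,s)\leq\nu(\{x\})$, where
$$d^\pm(x,s)=\lim_{t\to0+}K(x\pm t,s)/t\geq0.$$

It follows that $\rho=0$ almost everywhere on the part of $Z$ where $x$
is not an atom of $\nu$. For such $x$ we obtain (\ref{half}) from
$\rho\leq1$. If $x$ is an atom, then $\rho=(d^++d^-)/\nu(\{x\})$ on $Z$.
On the interval $(\alpha(x),\ell]$, the function
$d^\pm(x,\cdot)/\nu(\{x\})$ is convex and at most $1$, and it vanishes
for $s>\alpha^\pm(x)$ and at $s=\ell$. So its integral is at most
$(\alpha^\pm(x)-\alpha(x))/2$. The interval $(0,\alpha(x))$ contributes
at most $\alpha(x)$, and (\ref{half}) follows.

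Put $\kappa=\sum_j\int wK_j\,dx$ and $G(s)=\sum_j\int w\rho_j\,d\nu$.
By (\ref{conv}), $S=-\kappa'(0)$, and we are left with a problem in one
variable: {\em estimate $-\kappa'(0)$ for a convex decreasing function
$\kappa\geq0$ on $[0,\ell]$, given that}
$$\kappa''+\kappa\leq G+q\epsilon,\qquad0\leq G\leq2n(1+\epsilon),\qquad
\int_0^\ell G\,ds\leq n\ell(1+\epsilon).$$
We multiply the first inequality by $\cos s$ and integrate over
$(0,\psi)$, where $\psi=\min\{\ell,\pi/2\}\geq\ell/2$. Since the cosine
is positive and decreasing there, $\int G\cos s\,ds$ is largest when
$G=2n(1+\epsilon)$ on $(0,\ell/2)$ and $G=0$ elsewhere. Thus
\begin{equation}\label{small}
S\leq2n(1+\epsilon)\sin(\pi\lambda/2)+q\epsilon-\kappa'(\psi-0)\cos\psi.
\end{equation}
For $\lambda\geq1/2$ the last term vanishes, and (\ref{S}) gives
(\ref{main}) in the remaining range $1/2\leq\lambda<1$.

Theorem 1 contains the Corollary, except when $\lambda<1/2$. Let $n=1$,
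and take a finite set of small functions that includes two with positive
deviations, say $Q_1$ and $Q_2$. If $0<\lambda<1/2$, then $\psi=\ell$ and
\begin{equation}\label{end}
-\kappa'(\ell-0)=\frac1\ell\sum_j\int w(x)\,
\mathrm{ess\,inf}_y\,v_j(x+iy)\,dx.
\end{equation}
By (\ref{conv}), $M(x,v_j)\geq\beta(Q_j)\tau(x)$ a.e. So on almost every
circle with $\tau(x)>0$, both $v_1$ and $v_2$ are positive on sets of
positive length. As only one $v_j$ can be positive at a time, all the
infima in (\ref{end}) vanish. They also vanish where $\tau=0$.
Now (\ref{small}) gives the required estimate.

If $\lambda=0$, we use P\'olya peaks of order $0$ with $\lambda_k=1$.
Then $\tau$ is convex and bounded, so $\tau\equiv1$ and $\mu=0$.
The limits $v_j$ are non-negative and superharmonic, hence constant, and
$\beta(Q_j)\leq v_j\leq1$ by (\ref{conv}). So two positive deviations
cannot occur. The Corollary is proved.
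\vspace{.1in}

{\em Remark.} For any $n$ and almost all $x$, at most $n$ of the infima
in (\ref{end}) are positive, and each is at most $\tau(x)$. So for curves
of lower order $0\leq\lambda<1/2$ the same argument gives
$$\sum\beta(Q_j)\leq2n\pi\lambda\sin(\pi\lambda/2)+n\cos\pi\lambda.$$
We do not claim that this bound is exact.
\vspace{.1in}

We turn to the examples. In all of them $T(r)$ is asymptotic to a
multiple of $r^\lambda$. By convexity $A(r)\sim\lambda T(r)$, so
$\beta=\lambda b$, and it is enough to consider $\beta$.

We start from two classical functions $g=(g_0,g_1):\C\to\PP^1$.
For $\lambda<1$, let $\Pi(z)=\prod_{k\geq1}(1+zk^{-1/\lambda})$. Then
$\log|\Pi(re^{i\theta})|=(\gamma\cos\lambda\theta+o(1))r^\lambda$ locally
uniformly for $|\theta|<\pi$, where $\gamma=\pi/\sin\pi\lambda$.
For $g=(\Pi(z),\Pi(-z))$ the first coordinate is the larger one in the
right half-plane, so
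$$T(r)\sim\frac{2\gamma\sin(\pi\lambda/2)}{\pi\lambda}\,r^\lambda.$$
For each of the targets $0$ and $\infty$ we have
$L\geq\gamma(1-\cos\pi\lambda-o(1))r^\lambda$. Hence both deviations are
at least $\pi\lambda\sin(\pi\lambda/2)$.

For $\lambda=p/2$ with an integer $p\geq2$, let $g_0=1+O(z^2)$ and
$g_1=z+O(z^2)$ be solutions of $u''=z^{p-2}u$. We use their well-known
asymptotics \cite{Si}. In each sector $|\theta-2\pi j/p|<\pi/p$ there is
a solution with
$\log|u(re^{i\theta})|\sim-\lambda^{-1}r^\lambda|\cos\lambda\theta|$,
while for solutions not proportional to it the sign is opposite.
Moreover, $T(r)\sim2r^\lambda/(\pi\lambda)$. So $g_1/g_0$ tends in this
sector to a value $a_j$ with $\beta(a_j)\geq\pi$. By rotational symmetry,
$a_j=e^{2\pi ij/p}a_0$. Also $a_0\neq0,\infty$, because $g_0$ and $g_1$
both increase on the positive ray. Thus the $a_j$ are distinct, and
$\sum\beta(a_j)\geq p\pi=2\pi\lambda$.

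In either case, let $a_j$ be the values just found, and put
$f=(g_0^n,g_0^{n-1}g_1,\ldots,g_1^n)$. This curve is linearly
non-degenerate and lies on the rational normal curve $\Gamma$. Let $H_j$
be the linear form with $H_j(f)=(g_1-a_jg_0)^n$, or $H_j(f)=g_0^n$ if
$a_j=\infty$. Take
$$Q_{j,i}=H_j^2+R_{j,i},\quad1\leq i\leq n,$$
where $R_{j,i}$ are generic quadratic forms vanishing on $\Gamma$.
Any $n+1$ of these quadrics involve two different $j$, so they have no
common point on $\Gamma$. They have none outside $\Gamma$ either.
Indeed, $\Gamma$ is cut out by quadrics, so passing through a given point
outside $\Gamma$ imposes $n+1$ independent conditions on the $R_{j,i}$,
while the point depends on only $n$ parameters. So the $Q_{j,i}$ are in
general position. In passing from $g$ to $f$, both $T$ and $L$ are
multiplied by $n$, up to bounded terms. Hence
$\beta(Q_{j,i})=\beta(a_j)$, and equality holds in (\ref{main}).
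This finishes the proof of Theorem 1.

For Theorem 2, we take $n$ generic hyperplanes through each of the first
$p$ coordinate points of $\PP^n$. They are in general position: the
coefficient matrix of any $n+1$ of them has one prescribed zero in each
row, these zeros do not fill a column, and so the determinant does not
vanish identically.

For $n=2$, let $p=3$, $\omega=e^{2\pi i/3}$ and
$f=(e^z,e^{\omega z},e^{\omega^2z})$. Then $T(r)\sim3\sqrt3\,r/(2\pi)$.
Each coordinate has modulus $e^r$ on a ray where the other two have
modulus $e^{-r/2}$. So $L\geq3r/2-O(1)$ for each of the six lines, and
$\sum\beta\geq2\sqrt3\,\pi$.

For $n\geq3$, let $p=4$ and
$$f=(e^z,e^{iz},e^{-z},e^{-iz},1,z,\ldots,z^{n-4}),$$
with no monomials when $n=3$. Then $T(r)\sim2\sqrt2\,r/\pi$. Each of the
first four coordinates has modulus $e^r$ on a ray where all the others
are $O(r^n)$. So each of the $4n$ hyperplanes has deviation at least
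$\pi/(2\sqrt2)$, and $\sum\beta\geq\sqrt2\,n\pi$. Both curves are
linearly non-degenerate, and Theorem 2 is proved.

\end{document}
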